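# Hyperscaling breakdown and ground state curvature in Ising chains of arbitrary finite range: exact results in thermodynamic geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low temperature relation between the singular free entropy $\psi_s$, the correlation length $\xi$ and the zero field thermodynamic curvature $R_0$ for every spin-flip symmetric Ising chain of finite range. The product $\psi_s\xi$ always has a limit, which is either zero or at least $1/2$. Hyperscaling breaks down exactly when the leading defects fail to connect a dominant ground state to its flipped copy. The product $R_0\psi_s$ also converges, and its possible limits fill the interval $(-\infty,1/8]$. Frustration is not needed for a breakdown: a pair ferromagnet obeys hyperscaling, and Ruppeiner's relation $|R_0|\propto\xi$, if and only if its mean interaction range is at most two. For the axial third nearest neighbour Ising chain we derive the ground state curvature over the whole coupling plane. This proves the main features of a recent numerical study and corrects several others.

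## I. Introduction

Competing couplings along one axis produce the modulated structures seen in polytypes, alloys and magnets. The standard models are the axial next nearest neighbour Ising (ANNNI) model [2] and its third neighbour extension, the A3NNI model [3]. In one dimension they order only at zero temperature, which plays the role of a critical point.

Such chains are natural tests of thermodynamic geometry. Ruppeiner's conjecture states that near criticality the state space curvature is proportional both to $1/\psi_s$ and to the correlation volume, with universal constants [4]. It holds for the nearest neighbour ferromagnet [5] and has been examined in decorated and ANNNI chains [6,7]. In a spin-3/2 chain, Sanwari, Khatua and Sahay found parameters for which hyperscaling fails and a sectional curvature follows $1/\psi_s$ [8].

The closest work is that of Khatua, Sanwari, Patil and Sahay [1], who studied the A3NNI chain numerically. They reported that hyperscaling fails only in the antiferromagnetic region, and that $R_0\psi_s\to-1$ wherever the susceptibility diverges. They also mapped sub-regions of finite and divergent curvature.

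On the mathematical side, the exponential rate of $\psi_s$ is known to be a min-plus eigenvalue [9–11]. We borrow from that literature the change of gauge and the elimination of excited states by a Schur complement. To settle hyperscaling one must also compare the moduli of eigenvalues in different symmetry sectors. The curvature requires, in addition, control of derivatives.

In this work we do both for all finite-range chains, allowing multi-spin couplings and residual entropy. Section II gives a necessary and sufficient criterion for hyperscaling. Section III gives the general law for $R_0\psi_s$ and applies it to ferromagnets. Section IV treats the A3NNI chain, and Section V concludes. The Appendix contains two transfer matrix calculations.

## II. Ising chains of finite range

Consider
$$
\mathcal H=\sum_i h(S_i,\dots,S_{i+n})-H\sum_iS_i,\qquad h(-S)=h(S).\tag{1}
$$
A configuration is a path in the graph whose vertices are words of $n$ spins and whose edges are words of $n+1$ spins. Let $e_0$ be the zero field ground state energy per site. The energy $E$ of a path is the sum of $h-e_0$ along it. The *ground graph* consists of the edges lying on closed paths of zero energy. We exclude the trivial case in which it is the whole graph.

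The transfer matrix $\mathcal V$ has entries $e^{-\beta(h-e_0)+\nu S}$, where $\nu=\beta H$ and $S$ is the spin at a fixed position of the edge. Its largest eigenvalue $\lambda_+$ gives the free entropy $\psi=-\beta e_0+\log\lambda_+$. All quantities below are evaluated at $\nu=0$.

After a flip symmetric change of gauge (see the Appendix), edges of the ground graph have zero energy and all other edges have positive energy. Thus $\mathcal V$ tends to the adjacency matrix of the ground graph as $\beta\to\infty$. Call its spectral radius $\rho$, so that $\log\rho$ is the residual entropy.

Let $\lambda_-$ be the spectral radius of $\mathcal V$ on functions that are odd under the flip. As in [1],
$$
\psi_s=\log\frac{\lambda_+}{\rho},\qquad \xi^{-1}=\log\frac{\lambda_+}{\lambda_-},\qquad
\sigma_\epsilon^2=\partial_\beta^2\psi,\qquad \sigma_m^2=\partial_\nu^2\psi .\tag{2}
$$
Hyperscaling *holds* if $\psi_s\xi$ has a finite nonzero limit, and *breaks down* if $\psi_s\xi\to\infty$. Limits refer to $\beta\to\infty$ at fixed couplings, and $f\sim g$ means $f/g\to1$.

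### A. Segments and magnetic fluctuations

Fix a vertex $a$, with flipped copy $\bar a$. A *segment* is a path that starts at $a$ and stops on its next visit to $\{a,\bar a\}$. It has a length $\ell$, a magnetization $M$ and an energy $E$. Its sign is $\eta=+1$ if it ends at $a$ and $\eta=-1$ otherwise.

The Appendix shows that the weights $e^{-\beta E}\lambda_+^{-\ell}$ sum to one. Writing $\langle\cdot\rangle$ for the corresponding average, it also shows that
$$
\sigma_m^2=\frac1{\langle\ell\rangle}\left[\langle M^2\rangle+\frac{2\langle M\rangle\langle\eta M\rangle}{1-\langle\eta\rangle}\right].\tag{3}
$$

### B. Phase structure and scaling behaviour

*Pure states.* The ground graph is a disjoint union of strongly connected components. Keep those of spectral radius $\rho$, with vertex set $\Omega$ and adjacency matrix $T$. Each splits into cyclic classes, which we call *pure states*. One step along the ground graph takes a pure state $P$ to another, $\tau P$. Put $\Pi_{PQ}=\delta_{Q,\tau P}$ and choose $N$ with $\Pi^N=1$.

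Take positive, flip symmetric left and right eigenvectors $\mathbf l,\mathbf r$ of $T$ for the eigenvalue $\rho$. Normalize them so that their restrictions to each pure state satisfy $\mathbf l_P\cdot\mathbf r_P=1$. By the Perron–Frobenius theorem, $\sum_P\mathbf r_P\mathbf l_P$ projects onto the eigenvalues of modulus $\rho$. On its range $T$ acts as $\rho\Pi$.

*Defects.* A *defect* $d$ is a path from $a_d\in\Omega$ to $a'_d\in\Omega$ that has no interior vertex in $\Omega$ and is not an edge of the ground graph. Its first edge has positive energy.

Regard defects as arrows between the components of $\Omega$. Let $\Delta>0$ be the least mean energy per defect around a closed chain of arrows, and put $t=e^{-\beta\Delta}$. A defect is *leading* if it lies on a chain attaining this minimum. Apply the change of gauge again, now to the arrows with energies $E-\Delta$. This leaves $T$ unchanged. Leading defects then have energy $\Delta$, and all others have more.

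Define matrices indexed by pure states:
$$
(D_k)_{PQ}=\rho^{-k}\!\!\sum_{\substack{d\ \text{leading},\ |d|=k\\ a_d\in P,\ a'_d\in Q}}\!\!\mathbf l(a_d)\,\mathbf r(a'_d),
\qquad
W=\frac1N\sum_{j=0}^{N-1}\sum_{k\ge1}\Pi^{j}D_k\Pi^{-j-k}.\tag{4}
$$
The matrix $W$ is nonzero and nonnegative, and it commutes with $\Pi$ and with the flip. If there are finitely many ground states, they are the pure states. In that case $W_{PQ}$ counts, per site, the leading defects with $P$ on their left and $Q$ on their right.

Every positive entry $W_{PQ}$ lies on a closed path of $W$. Indeed, following a minimizing chain of components leads from $Q$ to some $\tau^jP$, and $N$ successive translates of the whole path return to $P$. Hence $W$ is a direct sum of irreducible blocks and zeros, and its spectral radius $A$ is positive. We call a block *dominant* if its spectral radius is $A$.

*The spectrum.* Choose $\rho'\in(0,\rho)$ above the spectral radii of the discarded components. For large $\beta$ and $|\lambda|\ge\rho'$, eliminate the vertices outside $\Omega$ by a Schur complement. The eigenvalue equation becomes
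$$
\det\Big(\lambda-T-\sum_d e^{-\beta E(d)}\lambda^{1-|d|}\,|a_d\rangle\langle a'_d|\Big)=0.\tag{5}
$$
The series converges absolutely at one large value of $\beta$, and each term divided by $t$ is nonincreasing in modulus as $\beta$ grows. The sum is therefore the contribution of the leading defects plus $o(t)$, uniformly in $\lambda$. This also proves that the series in (4) converges.

Let $\omega$ be an eigenvalue of $\Pi$ of multiplicity $m$, and set $\lambda=\rho\omega(1+t\mu)$. On the $\omega$-eigenspace, the compression of $\sum_k\omega^{-k}D_k$ equals $W$. The corresponding block of the matrix in (5) is thus $t\rho\omega(\mu-W)+o(t)$. The complementary block has an invertible limit, and the off-diagonal blocks are $O(t)$.

Consequently the determinant divided by $t^m$ converges, locally uniformly in $\mu$, to a nonzero multiple of $\det(\mu-W|_\omega)$. By Hurwitz's theorem, the $m$ eigenvalues of $\mathcal V$ tending to $\rho\omega$ satisfy
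$$
\log|\lambda/\rho|=t\operatorname{Re}\mu+o(t),\tag{6}
$$
where $\mu$ runs over the eigenvalues of $W|_\omega$. In particular $\psi_s\sim At$.

The same argument applies to odd functions alone. If the flip fixes every pure state, no odd eigenvalue approaches modulus $\rho$. Otherwise let $A_-$ be the largest real part of an odd eigenvalue of $W$. Then $\xi^{-1}=(A-A_-)t+o(t)$, with $|A_-|\le A$.

Equality $A_-=A$ holds precisely when $A$ has an odd eigenvector. The eigenspace of $A$ is spanned by the Perron vectors of the dominant blocks, and the flip permutes these vectors. We have proved the following.

> **Result 1.** For every chain (1), $\psi_s\sim Ae^{-\beta\Delta}$. If the flip fixes every pure state, then $\xi$ stays bounded and $\psi_s\xi\to0$. Otherwise
> $$\psi_s\,\xi\longrightarrow\frac{A}{A-A_-}\in\left[\tfrac12,\infty\right].\tag{7}$$
> Hyperscaling breaks down if and only if the flip carries some dominant block of $W$ to a different block.

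The nearest neighbour chain attains the bound $1/2$. In a breakdown, the defects that supply the free entropy cannot reverse the order, and $\xi$ is set by rarer ones.

### C. A single family of ground states

More can be said when the ground states are the translates and flips of one periodic configuration. Choose $a$ on the ground graph. Exactly one segment has zero energy; denote its length and sign by $\ell_0$ and $\eta_0$.

With $a$ and $\bar a$ deleted, $\mathcal V$ tends to a nilpotent matrix. Hence $\sum e^{-\beta E+C\ell}$ converges for any fixed $C$ and large $\beta$, and the sums below are dominated by their terms of lowest energy. Normalization of the weights shows that $\Delta$ is the least positive segment energy. If $N_\Delta$ segments attain it, then $\psi_s\sim N_\Delta t/\ell_0$.

The odd eigenvalues approaching the unit circle are $\omega e^{\psi_s-\delta}$, with $\omega^{\ell_0}=\eta_0$ and $\delta\to0$. By Eq. (A1) they satisfy $\langle\zeta e^{\delta\ell}\rangle=1$, where $\zeta=\eta\omega^{-\ell}$. Therefore $\delta\ell_0(1+o(1))=\langle1-\zeta\rangle$. Since $\zeta^{2\ell_0}=1$, the modulus $|1-\zeta|$ is at most a constant times $1-\operatorname{Re}\zeta$. We may thus take real parts:
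$$
\xi^{-1}\sim\frac1{\ell_0}\min_{\omega^{\ell_0}=\eta_0}\big\langle1-\operatorname{Re}(\eta\,\omega^{-\ell})\big\rangle .\tag{8}
$$
This gives the exponent and amplitude of $\xi$ even when hyperscaling fails.

Suppose further that the ground state has magnetization $m_0\neq0$ per site, so that $\eta_0=1$. Call a segment with $\eta=-1$ a *wall*. If the cheapest walls have energy $E_w$ and number $N_w$, Eq. (3) gives
$$
\sigma_m^2\sim\frac{\ell_0m_0^2}{N_w}\,e^{\beta E_w}.\tag{9}
$$

## III. Thermodynamic geometry

The state space metric is the Hessian of $\psi(\beta,\nu)$. In zero field its scalar curvature is [1,7]
$$
R_0=\frac{\alpha_m(\alpha_\epsilon-\alpha_m)}{2\sigma_\epsilon^2},\qquad
\alpha_\epsilon=-\partial_\beta\log\sigma_\epsilon^2,\qquad \alpha_m=-\partial_\beta\log\sigma_m^2 .\tag{10}
$$

### A. The curvature amplitude

To use (10) we must differentiate asymptotic relations. Miller [12] proved that the real field with all real power functions is o-minimal and polynomially bounded, and that functions definable in it have power-law asymptotics. We need the following consequence: a semialgebraic function of finitely many exponentials $e^{c_i\beta}$ either vanishes for all large $\beta$ or is asymptotic to $Ce^{c\beta}$ with $C\neq0$.

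The root $\lambda_+$ is such a function. By implicit differentiation of the characteristic polynomial, so are $\sigma_\epsilon^2$, $\sigma_m^2$, $\alpha_\epsilon$ and $\alpha_m$. Both variances are positive, so in particular $\sigma_m^2\sim Ce^{\beta\Gamma}$ for some real $\Gamma$.

Since $\psi_s$ is convex and tends to zero, integrating $\sigma_\epsilon^2$ twice and comparing with Result 1 gives $\sigma_\epsilon^2\sim\Delta^2\psi_s$. The functions $\alpha_\epsilon$ and $\alpha_m$ have limits in the extended real line. L'Hôpital's rule identifies these limits as $\Delta$ and $-\Gamma$. Substitution in (10) gives the next result.

> **Result 2.** For every chain (1),
> $$R_0\,\psi_s\longrightarrow\kappa=-\frac{\Gamma(\Gamma+\Delta)}{2\Delta^2}=\frac18-\frac12\Big(\frac\Gamma\Delta+\frac12\Big)^2 .\tag{11}$$
> Whenever hyperscaling breaks down, $R_0/\xi\to0$. Every value in $(-\infty,1/8]$ occurs as $\kappa$ for some chain with pair couplings.

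The last assertion follows from Eqs. (12) and (25) below. Equation (11) is the zero temperature counterpart of formulas derived from an assumed scaling form at ordinary critical points [4,13].

For a single magnetized family of ground states, Eq. (9) gives $\Gamma=E_w\ge\Delta$. Hence $\kappa\le-1$, with equality exactly when a wall is among the cheapest excitations.

### B. Ferromagnets without frustration

Take $h=-\sum_{r=1}^nJ_rS_iS_{i+r}$ with $J_1>0$ and all $J_r\geq0$. Define the mean range $\bar r=\sum rJ_r/\sum J_r$, and let $a$ be the all-plus word.

A wall breaks at least one bond of range $r$ in each residue class modulo $r$. Thus $E_w=2\sum rJ_r$. Only the sharp wall attains this value, because $J_1>0$.

Any other excited segment breaks at least two bonds of each range, and so costs at least $4\sum J_r$. A single reversed spin attains this bound. It does so uniquely if some $J_r$ with $r\geq2$ is positive, since a reversed interval of length $k$ breaks $2\min(k,r)$ bonds of range $r$.

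It follows that $\Gamma/\Delta=\max(1,\bar r/2)$ and $\sigma_m^2\sim2\xi\sim e^{\beta E_w}$.

> **Result 3.** For these ferromagnets, $\psi_s\xi$ tends to $1/2$ if $\bar r<2$, to $1$ if $\bar r=2$, and to $\infty$ if $\bar r>2$. For $\bar r\le2$ we have $R_0\psi_s\to-1$. For $\bar r\ge2$,
> $$R_0\psi_s\to-\frac{\bar r(\bar r+2)}8,\qquad R_0\sim-\text{const}\cdot\xi^{2/\bar r}.\tag{12}$$

For $\bar r>2$ both parts of Ruppeiner's conjecture fail. The curvature grows more slowly than $\xi$, and its amplitude varies continuously with the couplings.

## IV. Geometry of the A3NNI chain

### A. Exact solution

Let $h=-S_iS_{i+1}-KS_iS_{i+2}-LS_iS_{i+3}$. In terms of $d_i=(1-S_iS_{i+1})/2$, the energy above the uniform state is
$$
\sum_i\big[(2+4K+6L)d_i-(4K+8L)d_id_{i+1}-4L\,d_id_{i+2}+8L\,d_id_{i+1}d_{i+2}\big].
$$
A band of $k\ge2$ parallel spins therefore costs $\varepsilon(2)=2+4K+2L$, or $\varepsilon(k)=2+4K+6L$ for $k\geq3$. A run of $j$ consecutive one-spin bands costs $\varepsilon'(j)=(2+2L)j-4L$ for $j\ge1$, and $\varepsilon'(0)=0$.

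The five ground state regions [3] are listed in Table I. The last column is derived below.

**Table I.** Ground state energy $e$ per site relative to the uniform state, and low temperature behaviour of $\psi_s\xi$.

| Region | Couplings | $e$ | $\psi_s\xi$ |
|---|---|---|---|
| $\langle\infty\rangle$ | the four energies below are positive | $0$ | $\frac12$ for $L<1$; $1$ for $L=1$; $\frac12e^{2\beta(L-1)}$ for $L>1$ |
| $\langle1\rangle$ | $K>1,\ L<-1$ | $2+2L$ | $\frac12e^{-2\beta(1+L)}$ |
| $\langle2\rangle$ | $1+2K+L<0,\ 1+2K<3L<1-2K$ | $1+2K+L$ | $1$ |
| $\langle3\rangle$ | $K<1,\ 3L<-\lvert1+2K\rvert$ | $(2+4K+6L)/3$ | $2$ |
| $\langle21\rangle$ | $K<-1,\ 3L>1-2K$ | $(4+4K)/3$ | $2$ |

Choose $a=(-,+,+)$, with the field attached to the second spin. A segment is then a band of length $k\geq2$ followed by a run of length $j\ge0$. Put
$$
g=e^{-4\beta L},\quad u=e^{-\beta\varepsilon(2)},\quad x=e^{\beta e},\quad y=e^{-\beta(2+2L-e)},\quad X=\frac{x}{\lambda_+},\quad Y=\frac{y}{\lambda_+}.
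$$
Summing the segment weights over $k$ and $j$ gives
$$
uX^2(1+b)(1+c)=1,\qquad b=\frac{gX}{1-X},\qquad c=\frac{Y}{g(1-Y)}.\tag{13}
$$
The variables $k$ and $j$ are independent. The mean and variance of $k$, and the mean of $j$, are
$$
\bar k=2+\frac{b}{(1+b)(1-X)},\qquad v=\frac{b(1+X+bX)}{(1+b)^2(1-X)^2},\qquad \bar\jmath=\frac{c}{(1+c)(1-Y)} .
$$
For odd $j$ we have $(M,\eta)=(k-1,+1)$, and for even $j$ we have $(k,-1)$. The probabilities of these two cases are in the ratio $c:(1+Y+cY)$. Equation (3) reduces to
$$
\sigma_m^2=\frac1{\bar k+\bar\jmath}\left[v+\frac{(\bar k-1)^2\,c}{1+Y+cY}\right].\tag{14}
$$
Equations (13) and (14) hold at every temperature.

### B. The singularly ordered regions

*The region $\langle\infty\rangle$.* Here we use segments based at $(+,+,+)$. An excited segment consists of runs $j_0,\dots,j_m$ separated by $m$ bands of length two. Its energy is $\varepsilon(3)+m\varepsilon(2)+\sum_i\varepsilon'(j_i)$.

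In this region $\varepsilon(2)+\varepsilon'(j)>0$ for all $j$. Also $\varepsilon'(1)=2-2L$, while $\varepsilon'(j)\ge4$ for $j\ge2$. A wall contains a run of even length, so the sharp wall is the unique cheapest one and $E_w=2+4K+6L$. The cheapest excitation overall is this wall for $L<1$, and the single reversed spin, of energy $4(1+K+L)$, for $L>1$. They tie at $L=1$.

Equation (8) now gives the entry in Table I. Equations (9) and (11) give $\kappa=-1$ for $L\le1$, and
$$
R_0\psi_s\to-\frac{(1+2K+3L)(3+4K+5L)}{8(1+K+L)^2}<-1\qquad(L>1).\tag{15}
$$
Thus hyperscaling and the value $-1$, reported in [1] for all of $\langle\infty\rangle$, both fail for $L>1$.

*The region $\langle21\rangle$.* The ground segment is $(k,j)=(2,1)$. Increasing $k$ costs at least $4L-e$, and increasing $j$ costs at least $2+2L-e$. The wall $(2,0)$ costs only $2L-2+e$. Hence $\kappa=-1$, and Eq. (8) with $\omega^3=1$ gives $\psi_s\xi\to2$.

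### C. The non-singularly ordered regions

In these regions $\Gamma=-\Delta$ and $\kappa=0$, so the curvature depends on corrections to scaling. We shall find $\psi_s=AtF$ and $\sigma_m^2=CtG$, where $F$ and $G$ are analytic functions of finitely many decaying exponentials. Analyticity follows in each case by applying the implicit function theorem to $\psi_s/t$ in (13).

Suppose that $F=G=1$ when a chosen set of these exponentials $w=t^{\theta_w}$ vanishes. Let $F_w,G_w$ be the linear Taylor coefficients. Differentiation in $\beta$ multiplies each monomial by a constant. Hence $tR_0$ is also analytic, and (10) gives
$$
R_0\simeq\frac1{2A}\sum_w\theta_w\big[(1+\theta_w)^2F_w-G_w\big]\frac wt .\tag{16}
$$
The sign $\simeq$ means that each coefficient is exact up to an additive $o(1)$. We drop negligible terms and abbreviate
$$
f_1(\theta)=\theta^2(\theta+2),\qquad f_2(\theta)=\theta(\theta-1)(\theta+3).
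$$

*The region $\langle2\rangle$.* Put $p=gx$ and $q=y/g$. All of $p,q,x,y$ decay, and (13) reads $2\psi_s=\log(1+b)+\log(1+c)$. To second order,
$$
\begin{aligned}
2\psi_s&=p+q+px+qy-p^2-pq-q^2+\cdots,\\
2\sigma_m^2&=p+q+4px-3p^2-q^2+\cdots.
\end{aligned}\tag{17}
$$
At every order $x$ is accompanied by a factor $p$, and $y$ by a factor $q$. Let $t=\max(p,q)$ and $w=\min(p,q)/t=e^{-\beta|2-6L|}$. Then
$$
R_0\simeq
\begin{cases}
f_1(\theta_w)\,w/t+f_2(\theta_x)\,x/t-1,&L<1/3,\\
\tfrac14f_2(\theta_x)\,x/t,&L=1/3,\\
f_1(\theta_w)\,w/t-3,&L>1/3.
\end{cases}\tag{18}
$$
For $L\le1/3$ we have $x/t=e^{4\beta L}$. The $x$ term therefore diverges, with negative sign, exactly when $L>0$.

The two divergent terms compete on the line $5L=3+2K$ with $0<L<1/3$. Their total coefficient there is $\theta(2\theta^2+4\theta-3)$, where $\theta=(1-3L)/(1-L)$. It changes from positive to negative at $L_2=(11-2\sqrt{10})/27$. At that point $2\theta>1$, so the quadratic corrections are $o(t)$ and $R_0\to-1$.

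The cheapest excited segments have $\ell=3$, and $\omega=\pm i$ in (8). Hence $\psi_s\xi\to1$.

*The region $\langle3\rangle$.* Put $z=1/(gx)$. Now $x,y,z$ decay, $c=xzY/(1-Y)$, and
$$
3\psi_s=\log\Big(ze^{\psi_s}+\frac1{1-X}\Big)+\log(1+c).\tag{19}
$$
To second order,
$$
3\psi_s=x+z+\tfrac16(x^2-z^2)-xz+\cdots,\qquad
3\sigma_m^2=x+z+\tfrac43(x^2-z^2)+\cdots.\tag{20}
$$
Let $t=\max(x,z)$ and $w=\min(x,z)/t=e^{-4\beta|1+2K|/3}$. For $K\neq-1/2$,
$$
R_0\simeq\tfrac32f_1(\theta_w)\,w/t-\operatorname{sgn}(1+2K).\tag{21}
$$
On $K=-1/2$ we have $A=2/3$, $F_t=-1/2$ and $G_t=0$, so $R_0\to-3/2$.

The cheapest excited segments are bands of length four or two, and (8) with $\omega^3=-1$ gives $\psi_s\xi\to2$. Their energy $\Delta=-2L-\frac23|1+2K|$ changes form at $K=-1/2$, a change of scaling not found in [1].

*The region $\langle1\rangle$.* The decaying exponentials are $x$, $z=1/(gx)=xe^{-4\beta}$ and $w=e^{-4\beta(K-1)}$, with $t=xzw$. Equation (13) becomes
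$$
e^{\psi_s}-1=\frac{xzB}{1-B},\qquad B=we^{-3\psi_s}\Big(ze^{\psi_s}+\frac1{1-X}\Big).
$$
Up to analytic terms divisible by $z$, Eqs. (13) and (14) give
$$
\frac{\psi_s}t=\frac1{1-x-w},\qquad
\frac{\sigma_m^2}t=\frac{x+(2-x)^2\,\frac{1-x-w}{1-x+w}}{(1-x)(1-x-w)^2}.\tag{22}
$$
Thus $F_x=F_w=1$, $G_x=9/4$ and $G_w=0$, so that
$$
R_0\simeq\frac{\theta_x}2\Big[(1+\theta_x)^2-\frac94\Big]\frac xt+\frac{\theta_w}2(1+\theta_w)^2\,\frac wt .\tag{23}
$$
Since $\theta_x<1/2$ and $\theta_w<1$, the first term tends to $-\infty$ and the second to $+\infty$. The first dominates for $2K+L>1$ and the second for $2K+L<1$.

On the dividing line $w=x$, and the total coefficient is $\theta[(1+\theta)^2-9/8]$ with $\theta=(1+L)/(1+3L)$. It vanishes only at $L_1=-(37+12\sqrt2)/47$.

At that point we use the next order of (22): $F=1+2x+4x^2+\cdots$ and $G=1+\frac94x+\frac{11}2x^2+\cdots$. The coefficient of $x^2/t$ in $R_0$ is
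$$
\theta\big[4(1+2\theta)^2-\tfrac{11}2\big]=\theta\big(\tfrac{33}2-12\sqrt2\big)<0.
$$
Because $\theta<1/4$ there, $x^2$ dominates both $z$ and $t$, and $R_0\to-\infty$.

Comparing the exponents in (18), (21) and (23) completes the map.

> **Result 4.** The limit of $R_0$ at every point of $\langle1\rangle$, $\langle2\rangle$ and $\langle3\rangle$ is given by Table II.

**Table II.** Ground state curvature in the non-singularly ordered regions.

| Region | Condition | $\lim R_0$ |
|---|---|---|
| $\langle1\rangle$ | $2K+L<1$ | $+\infty$ |
| | $2K+L>1$ | $-\infty$ |
| | $2K+L=1$ | $+\infty$ for $L<L_1$; $-\infty$ otherwise |
| $\langle2\rangle$ | $L\le0,\ 9L<3+2K$ | $-1$ |
| | $L\le0,\ 9L=3+2K$ | $2$ |
| | $L<1/3,\ 3+2K<\min(5L,9L)$ | $+\infty$ |
| | $0<L<1/3,\ 5L<3+2K$ | $-\infty$ |
| | $0<L<1/3,\ 5L=3+2K$ | $+\infty$ for $L<L_2$; $-1$ at $L_2$; $-\infty$ for $L>L_2$ |
| | $L=1/3$ | $-\infty$ |
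| | $3<9L<3-2K$ | $+\infty$ |
| | $9L=3-2K$ | $0$ |
| | $9L>3-2K$ | $-3$ |
| $\langle3\rangle$ | $1+2K>-L$ | $-1$ |
| | $1+2K=-L$ | $7/2$ |
| | $0<\lvert1+2K\rvert<-L$ | $+\infty$ |
| | $K=-1/2$ | $-3/2$ |
| | $1+2K=L$ | $11/2$ |
| | $1+2K<L$ | $+1$ |

The table confirms the repulsive cores, the flanks of finite curvature and the attractive triangle described in [1], and gives their exact edges. It differs from that description in two respects. The curvature diverges on the central line of $\langle2\rangle$ and is finite on that of $\langle3\rangle$, whereas the text of [1] states the reverse. Also, $\langle1\rangle$ contains no point of finite limiting curvature.

### D. Boundaries without residual entropy

*The line $\langle\infty|1\rangle$* ($L=-1$, $K>1$). Here $X=Y=e^{-\psi_s}$ and $b\to\infty$. Thus $\bar k\sim1/\psi_s$, $v\sim1/\psi_s^2$ and $\bar\jmath=O(1/\psi_s)$. By (14), $\sigma_m^2$ is of order $1/\psi_s$, so $\kappa=-1$.

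*The line $\langle\infty|21\rangle$* ($K=-1$, $L>1$). Equation (13) gives $3\psi_s\sim u+g/\psi_s$, with $g\ll u^2$. Hence $\psi_s\sim u/3$ and $\sigma_m^2\sim1/(3u)$, so again $\kappa=-1$.

*The line $\langle1|3\rangle$* ($K=1$, $L<-1$). Equation (19) holds with $t=x$, $z=wt$, $w=e^{-4\beta}$ and $c=wt^2/(e^{\psi_s}-1)$. We find
$$
3\psi_s=t(1+4w+\tfrac16t+\cdots),\qquad 3\sigma_m^2=t(1+4w+\tfrac43t+\cdots),
$$
and so $R_0\simeq6f_1(\theta_w)w/t-1$. The limit is $-1$ for $-3<L<-1$, it is $17$ at $L=-3$, and it is $+\infty$ for $L<-3$.

The weakly attractive pocket reported inside $\langle1\rangle$ in [1] ends at this same point $L=-3$. This suggests that it is a finite temperature remnant of the boundary segment.

*The line $\langle\infty|2\rangle$* ($1+2K+L=0$, $0<L<1$). Here $u=x=1$ and $q=e^{-\beta(2-2L)}$. Equations (13) and (14) give
$$
2\psi_s\sim q+\frac g{\psi_s},\qquad \sigma_m^2\sim\frac{q+2g/\psi_s^3}{2+g/\psi_s^2}.\tag{24}
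$$
For $L\le1/2$, both $\psi_s$ and $1/\sigma_m^2$ are of order $\sqrt g$, so $\kappa=-1$. For $L>1/2$ we have $\psi_s\sim q/2$ and $\sigma_m^2\sim q/2+8g/q^3$. Hence
$$
\frac\Gamma\Delta=\frac{3-5L}{1-L},\qquad \kappa=-\frac{(3-5L)(2-3L)}{(1-L)^2}\qquad\Big(\frac12\le L\le\frac23\Big).\tag{25}
$$
This takes every value in $[-1,1/8]$, reaching $1/8$ at $L=7/11$. Together with (12), it completes the proof of Result 2.

The amplitude $\kappa$ vanishes at $L=3/5$ and for $L\geq2/3$, where one more order is needed. With $r=g/q^2$,
$$
\psi_s=\frac q2(1-q+2r+\cdots),\qquad
\sigma_m^2=\frac{8r}q\Big(1+\frac52q-8r+\cdots\Big)+\frac q2(1-q+6r+\cdots).
$$
At $L=3/5$, where $r=q$, Eq. (10) gives $R_0\to-87/16$. At $L=2/3$, where $r=q^2$, it gives $R_0\to-107/17$.

For $L>2/3$, Eq. (16) gives $R_0\simeq-16\theta_w w/q-3$ with $w=r/q^2$. The limit is $-\infty$ for $L<5/7$, it is $-19$ at $L=5/7$, and it is $-3$ for $L>5/7$.

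### E. The frustrated regions

On the three multiphase lines and at the three triple points, Eq. (13) has a simple zero temperature root $Z=1/\rho<1$, at which $\sigma_m^2>0$. Both $\psi_s$ and $\log\sigma_m^2$ are analytic in the small Boltzmann factors, and each factor increases $\psi_s$ at first order. Equation (10) then gives the finite limit
$$
R_0\to\frac12\,\frac{d\log\sigma_m^2}{d\psi_s}\bigg|_{\psi_s=0}.\tag{26}
$$
A related plateau formula for three-spin clusters appears in [14].

Let $m,V,C_3$ be the first three cumulants of the segment length at zero temperature. Adding a segment of length $\ell_1$ and small weight $\tau$ changes
$$
\delta\psi_s=\frac\tau m,\qquad \delta m=\tau\Big(\ell_1-m-\frac Vm\Big),\qquad \delta V=\tau\Big[(\ell_1-m)^2-V-\frac{C_3}m\Big].
$$
On $\langle\infty|3\rangle$ and $\langle3|2\rangle$ we have $t=e^{4\beta L}$ and $c=o(t)$. Thus $\sigma_m^2=V/m$ to the required order, and
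$$
R_0\to\frac12\left[\frac{m(\ell_1-m)^2-C_3}{V}-\ell_1+\frac Vm\right].\tag{27}
$$

*The line $\langle\infty|3\rangle$.* Here $Z^3+Z=1$ and $\ell_1=2$. The cumulants are $m=2+1/(1-Z)$, $V=Z/(1-Z)^2$ and $C_3=V(1+Z)/(1-Z)$. The limit is approximately $0.781$.

*The line $\langle3|2\rangle$.* Here $Z^3+Z^2=1$ and $\ell_1=4$. The cumulants are $m=2+Z^3$, $V=Z^5$ and $C_3=V(Z^2-Z^3)$. The limit is approximately $10.20$.

*The line $\langle2|21\rangle$.* The values of $Z,m,V$ are those of $\langle3|2\rangle$. Now $t=e^{-4\beta L}$ and $b=o(t)$. The new segment is $(k,j)=(2,2)$, of weight $\tau=tZ^4$. Equation (14) gives $\delta\log\sigma_m^2=-\delta\psi_s-\tau/Z^2-\delta m/m$, so
$$
R_0\to\frac12\Big(m-5-\frac m{Z^2}+\frac Vm\Big)\approx-3.367.\tag{28}
$$
The ground state curvature is therefore constant along each multiphase line.

## V. Conclusions

Hyperscaling in a finite-range Ising chain is decided by one finite matrix, that of the leading defects. It breaks down exactly when a dominant block of this matrix is not invariant under the spin flip. This can happen without frustration, as in any pair ferromagnet of mean range greater than two.

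The thermodynamic curvature is always $O(1/\psi_s)$, so it ceases to measure the correlation length whenever hyperscaling breaks down. Its amplitude depends only on the ratio $\Gamma/\Delta$ and obeys the sharp bound $\kappa\le1/8$.

For the A3NNI chain these results replace the numerical curvature map of [1] by an exact one and reveal a second region of breakdown. The high temperature modulations studied in [1], and the corresponding questions in higher dimensions, lie outside the scope of this work.

## Appendix

*Change of gauge.* Consider a strongly connected graph with finitely many vertices, in which every closed path has nonnegative energy. Let $\operatorname{dist}(a'',a)$ be the least energy of a path from $a''$ to $a$, and let $U(a)$ be its average over $a''$. Replace the energy $E$ of each edge $a\to a'$ by $E+U(a)-U(a')$.

Each term $E+\operatorname{dist}(a'',a)-\operatorname{dist}(a'',a')$ in this average is nonnegative. The term with $a''=a'$ is the least energy of a closed path through the edge. The new energy is thus positive unless the edge lies on a closed path of zero energy. On such a path the new energies are nonnegative and sum to zero, so all of them vanish.

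The function $U$ respects every symmetry of the weighted graph, and the replacement is a diagonal similarity of the transfer matrix.

*Segments.* Deleting $a$ and $\bar a$ strictly lowers the spectral radius of the irreducible matrix $\mathcal V$. For $|\lambda|$ above the lowered radius, the Schur complement onto $\{a,\bar a\}$ is a convergent sum over segments. The even and odd eigenvalue equations are, respectively,
$$
\sum e^{-\beta E}\lambda^{-\ell}=1,\qquad \sum\eta\,e^{-\beta E}\lambda^{-\ell}=1.\tag{A1}
$$
The first, at $\lambda=\lambda_+$, normalizes the segment weights.

In a small field put $\delta=\psi(\beta,\nu)-\psi(\beta,0)=\frac12\sigma_m^2\nu^2+O(\nu^4)$. Segments starting at $\bar a$ are the flips of those starting at $a$. In the basis of even and odd vectors, the eigenvalue equation is therefore
$$
\big(1-\langle e^{-\delta\ell}\cosh\nu M\rangle\big)\big(1-\langle\eta\,e^{-\delta\ell}\cosh\nu M\rangle\big)
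=\langle e^{-\delta\ell}\sinh\nu M\rangle\,\langle\eta\,e^{-\delta\ell}\sinh\nu M\rangle .
$$
Its terms of order $\nu^2$ give Eq. (3).

## References

1. S. Khatua, R. Sanwari, V. Patil and A. Sahay, *High temperature modulations, meso-scale interactions and hyperscaling breakdown in Ising models with frustration: some insights from thermodynamic geometry*, arXiv:2507.11472.
2. W. Selke, Phys. Rep. **170**, 213 (1988).
3. W. Selke, M. Barreto and J. Yeomans, J. Phys. C **18**, L393 (1985).
4. G. Ruppeiner, Phys. Rev. A **20**, 1608 (1979); Rev. Mod. Phys. **67**, 605 (1995).
5. H. Janyszek and R. Mrugała, Phys. Rev. A **39**, 6515 (1989).
6. G. Ruppeiner and S. Bellucci, *Thermodynamic curvature for a two-parameter spin model with frustration*, arXiv:1408.2236.
7. S. Khatua and A. Sahay, *Probing the mesoscopics of competing interactions with the thermodynamic curvature: the case of a two-parameter ANNNI chain*, arXiv:2409.01643.
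8. R. Sanwari, S. Khatua and A. Sahay, *On the thermodynamic geometry of one-dimensional spin-3/2 lattice models*, arXiv:2306.06876.
9. M. Akian, R. Bapat and S. Gaubert, *Min-plus methods in eigenvalue perturbation theory and generalised Lidskii–Vishik–Ljusternik theorem*, arXiv:math/0402090.
10. J.-R. Chazottes, J.-M. Gambaudo and E. Ugalde, *Zero-temperature limit of one-dimensional Gibbs states via renormalization: the case of locally constant potentials*, arXiv:0903.1212.
11. R. Leplaideur, *On the speed of convergence of the pressure function at zero temperature*, arXiv:2501.10932, and the work of Leplaideur and Mengue discussed there.
12. C. Miller, Ann. Pure Appl. Logic **68**, 79 (1994); Proc. Amer. Math. Soc. **122**, 257 (1994).
13. W. Janke, D. A. Johnston and R. P. K. C. Malmini, Phys. Rev. E **66**, 056119 (2002).
14. Z. Ebadi, N. Einali Saghavaz, O. Yahyayi Monem and H. Mohammadzadeh, *Thermodynamic geometry of three coupled Ising spins: exact curvature, frustration and bond anisotropy*, arXiv:2611.08072.
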